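\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{Global Well-Posedness at the Energy Level and Sharp Large Time Asymptotics for the Two-Dimensional Compressible Navier--Stokes Equations with Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study viscous barotropic flows in the plane with constant viscosities and vacuum at infinity. The strong solution is shown to be global whenever
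$\|\rho_0\|_{L^\infty}\int\rho_0|u_0|^2+\int\rho_0^{\ga+1}\le\ve\mu\nu(1+\log(\nu/\mu))^{-1/2}$,
where $\nu=2\mu+\lambda$ and $\ve$ depends on $\ga$ alone. No derivative of the data, no spatial moment and no bound on the mass enters this condition. It covers small energy for fixed viscosities, and arbitrary data for a bulk viscosity that is almost linear in the energy. The density may at first grow by an arbitrarily large factor. We also determine the large time behavior. The density approaches a uniform expanding disc, and the $L^p$-norms of the pressure and of the velocity gradient decay exactly like $t^{-1+1/(\ga p)}$. For $\ga<3/2$, the second derivatives of the velocity may tend to infinity in $L^2$.
\end{abstract}

Keywords: compressible Navier--Stokes equations; Cauchy problem; vacuum; global strong solutions; optimal decay rates.

\section{Introduction}

The density $\rho\ge0$ and the velocity $u=(u^1,u^2)$ of a viscous barotropic gas in $\R^2$ obey
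\begin{equation}\label{ns}
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
(\rho u)_t+\Div(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\Div u+\na P=0,
\end{cases}
\end{equation}
with $P=\rho^\ga$ and $\ga>1$. The viscosities are constants with $\mu>0$ and $\mu+\lambda\ge0$, so that
\[
\nu\triangleq2\mu+\lambda\ge\mu .
\]
We take vacuum as the far field state and prescribe
\begin{equation}\label{id}
\rho(x,0)=\rho_0(x),\qquad \rho u(x,0)=\rho_0u_0(x),\qquad x\in\R^2 .
\end{equation}

Global solutions near a positive constant density go back to Matsumura--Nishida \cite{MN} and Hoff \cite{Ho}. Global weak solutions with large data are due to Lions \cite{Li} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}. In three dimensions, Huang--Li--Xin \cite{HLX} found global classical solutions with vacuum and small energy. For \eqref{ns}--\eqref{id}, local strong solutions were built by Li--Liang \cite{LL}. Li--Xin \cite{LX} proved that they are global if the energy
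\[
C_0=\int\Big(\frac12\rho_0|u_0|^2+\frac{\rho_0^\ga}{\ga-1}\Big)dx
\]
is below a threshold. Their threshold depends on an upper bound for $\rho_0$, on $\|u_0\|_{\dot H^\beta}$ for some $\beta>0$, on a moment of $\rho_0$, and on the radius of a disc holding half of the mass. They also obtained, for $t\ge1$, $1<r<\infty$ and $2\le p<\infty$,
\begin{equation}\label{old}
\|P\|_{L^r}\le Ct^{-1+1/r},\qquad \|\na u\|_{L^p}\le Ct^{-1+1/p},\qquad \|\na F\|_{L^2}+\|\na\om\|_{L^2}\le Ct^{-1},
\end{equation}
where $F\triangleq\nu\Div u-P$ is the effective viscous flux and $\om\triangleq\curl u=\partial_1u^2-\partial_2u^1$. They asked whether $\na^2u$ decays as well.

Recently Wen--Wu \cite{WW}, L\"u--Song \cite{LS} and Xu--Zhong \cite{XZ} gave smallness conditions that are invariant under the scaling of \eqref{ns}. Each of them involves $\|\na u_0\|_{L^2}$, the mass and a moment of $\rho_0$. Large data can be reached by taking $\nu$ large. This was shown by Danchin--Mucha \cite{DM1,DM2} and, for the present problem, by Lei--Xiong \cite{LeX}. They can also be reached if $\lambda$ grows with the density, see \cite{FJLL,LLY} and the references there.

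In the plane, $\|\rho_0\|_{L^\infty}C_0$ is itself invariant under the scaling. One may therefore ask whether its smallness is enough, with no other quantity controlled. This would be the endpoint $\beta=0$ of \cite{LX}, without any localization of the mass. We prove that it is enough, with a threshold that grows almost linearly in $\nu$. We then replace \eqref{old} by the true rates.

We use the following notation. Integrals without a domain are over $\R^2$, $\|\cdot\|_p$ is the norm of $L^p=L^p(\R^2)$, and $\dot f=f_t+u\cdot\na f$. The disc of center $z$ and radius $R$ is $B_R(z)$, and $f_B$ is the mean of $f$ over $B$. We put
\[
\bar x\triangleq(e+|x|^2)^{1/2}\log^2(e+|x|^2),\qquad \mm\triangleq\int\rho_0\,dx,\qquad U\triangleq\frac1\mm\int\rho_0u_0\,dx,
\]
\begin{equation}\label{E0}
\mathcal E_0\triangleq\|\rho_0\|_\infty\int\rho_0|u_0-U|^2dx+\int\rho_0^{\ga+1}dx\ \le\ (\ga+1)\|\rho_0\|_\infty C_0 .
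\end{equation}
Fix $a>1$ and $q>2$. As in \cite{LL,LX}, the data satisfy
\begin{equation}\label{data}
\rho_0\ge0,\quad \mm>0,\quad \bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\quad \na u_0\in L^2,\quad \sqrt{\rho_0}\,u_0\in L^2 .
\end{equation}
A strong solution on $[0,T]$ solves \eqref{ns} almost everywhere, takes the data \eqref{id}, and lies in the class
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\quad \bar x^a\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
\sqrt\rho\,u,\ \na u,\ \bar x^{-1}u,\ \sqrt{t\rho}\,u_t\in L^\infty(0,T;L^2),\\
\na u\in L^2(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{1,q}),\quad \sqrt t\,\na u\in L^2(0,T;W^{1,q}),\\
\sqrt\rho\,u_t,\ \sqrt t\,\na u_t,\ \sqrt t\,\bar x^{-1}u_t\in L^2(0,T;L^2).
\end{cases}
\end{equation}
Our first result is on global existence.

\begin{theorem}\label{t1}
There are positive constants $\ve$ and $C$, depending only on $\ga$, with the following property. If $(\rho_0,u_0)$ satisfies \eqref{data} and
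\begin{equation}\label{small}
\mathcal E_0\le\frac{\ve\,\mu\nu}{\sqrt{1+\log(\nu/\mu)}},
\end{equation}
then \eqref{ns}--\eqref{id} has a unique strong solution on $[0,T]$ for every $T<\infty$, and
\begin{equation}\label{univ}
\|P(\cdot,t)\|_\infty\le C\nu/t\qquad\text{for all }t>0 .
\end{equation}
\end{theorem}

\begin{remark}
For fixed viscosities, and up to the values of the small constants, Theorem \ref{t1} contains the results of \cite{LX,WW,LS,XZ} on the existence of strong solutions to \eqref{ns}--\eqref{id}. The conditions in \cite{LX,WW,XZ} make $\|\rho_0\|_\infty C_0$ small. In units where $\rho_0\le1$, the condition in \cite{LS} makes $I=(1+\int\rho_0(1+|x|)dx)(\|\na u_0\|_2^2+\|\rho_0^\ga\|_2^2)$ small, and $\mathcal E_0\le CI+I^{1/2}$ by Lemma \ref{lp} on dyadic annuli and the Cauchy--Schwarz inequality.
\end{remark}

\begin{remark}
Arbitrary data of class \eqref{data} satisfy \eqref{small} as soon as
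\[
\nu/\mu\ge C(\ga)(1+\mu^{-2}\mathcal E_0)\log^{1/2}(e+\mu^{-2}\mathcal E_0).
\]
We do not know whether the logarithm is needed. The problem of large data with fixed viscosities is not solved here.
\end{remark}

To describe the large time behavior, set
\[
\rho_*(t)\triangleq\Big(\frac{\nu}{\ga t}\Big)^{1/\ga},\qquad R_*(t)\triangleq\Big(\frac{\mm}{\pi\rho_*(t)}\Big)^{1/2},\qquad z_*(t)\triangleq\frac1\mm\int\rho_0x\,dx+tU .
\]

\begin{theorem}\label{t2}
Every solution given by Theorem \ref{t1} satisfies
\begin{gather}
\lim_{t\to\infty}\big\|\rho(\cdot,t)-\rho_*(t)\one_{B_{R_*(t)}(z_*(t))}\big\|_1=0,\label{disc}\\
\lim_{t\to\infty}t^{1-\frac1{\ga r}}\|P(\cdot,t)\|_r=\mm^{\frac1r}(\nu/\ga)^{1-\frac1{\ga r}},\qquad1\le r\le\infty,\label{Pr}\\
0<\limsup_{t\to\infty}t^2\big(\|\na F\|_2+\|\na\om\|_2\big)<\infty .\label{gF}
\end{gather}
For $2\le p<\infty$ there is $C$, depending on $p$ and on the solution, such that for large $t$
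\begin{equation}\label{up}
C^{-1}t^{-1+\frac1{\ga p}}\le\|\na u\|_p\le Ct^{-1+\frac1{\ga p}},\qquad \|F\|_p+\|\om\|_p\le Ct^{-2+\frac1{\ga p}} .
\end{equation}
\end{theorem}

\begin{remark}
Each rate in \eqref{old} is thus improved to the optimal one. Related upper bounds are $\|P\|_\infty\le C(1+t)^{-1}$ in three dimensions, by Wu--Zhong \cite{WZ}, and the bound $C(t^{-1}\log t)^{1-1/\ga}$ for the energy when $\lambda=\rho$, by Li--Liang--Ye \cite{LLY}.
\end{remark}

The last result shows that two further properties which one might expect are false.

\begin{theorem}\label{t3}
{\rm(i)} For all $\eta,K>0$ there are $\rho_0,u_0\in C_0^\infty$ satisfying \eqref{small}, with $0\le\rho_0\le1$ and $C_0\le\eta$, for which $\sup_{x,t}\rho>K$.

{\rm(ii)} If $1<\ga<3/2$, there are compactly supported data satisfying \eqref{small}, and \eqref{data} for some $q>2$, for which $\|\na^2u(\cdot,t)\|_2\to\infty$ as $t\to\infty$.
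\end{theorem}

\begin{remark}
By (i), the bound $\rho\le2\|\rho_0\|_\infty$, around which \cite{LX} is organized, fails under \eqref{small}. Part (ii) answers the question of \cite{LX} negatively for strong solutions. It does not cover $\ga\ge3/2$ or smoother data.
\end{remark}

Let us explain the analysis. Along a particle path, $\nu\log\rho$ increases by at most $\int|F|dt$. At the energy level one can only expect $\int t\|F\|_\infty^2dt$ to be controlled, which falls just short of bounding $\rho$. It does show that the set where $\rho$ is large carries a mass much smaller than $t$ (Lemma \ref{comp}). To recover the estimate of $F$, that set must also be small compared with the mass \emph{nearby}, which can be tiny because of vacuum. In other words, a light and isolated cloud of gas must not be compressed as a whole. The main step, Lemma \ref{tv}, bounds the time integral of the acceleration of such a cloud, however the rest of the mass is distributed.

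Two more devices give the form of \eqref{small}. A modified energy (Lemma \ref{en}) replaces $\|\rho_0\|_\infty\int\rho_0^\ga$ by $\int\rho_0^{\ga+1}$. A time weight adapted to the dissipation (Lemma \ref{clock}) avoids an exponential loss in Gronwall's inequality.

Several tools are borrowed. The estimates for $\dot u$ follow Hoff \cite{Ho} and Li--Xin \cite{LX}. The treatment of $\int F\det\na u$ by \cite{CLMS} and the use of logarithmic weighted inequalities follow Desjardins \cite{De}. Pointwise bounds through $\|\na\dot u\|_2$ with far field vacuum were used for incompressible flows by Hao--Shao--Wei--Zhang \cite{HSWZ}. A Poincar\'e inequality close to \eqref{poi} appears in \cite{FJLL,LLY}. The second moment argument for \eqref{disc} is adapted from the work of Bertozzi--Laurent--L\'eger \cite{BLL} on the aggregation equation.

Section \ref{s2} contains the local theory and some inequalities. The a priori estimates occupy Sections \ref{s3} and \ref{s4}, and Section \ref{s5} proves the three theorems.

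\section{Preliminaries}\label{s2}

Let $\bar\rho=\|\rho_0\|_\infty$. Measure density, length and time in the units $\bar\rho$, $\mu\bar\rho^{-(\ga+1)/2}$ and $\mu\bar\rho^{-\ga}$. This preserves the form of \eqref{ns} and replaces $(\mu,\nu,\bar\rho,\mathcal E_0)$ by $(1,\nu/\mu,1,\mathcal E_0/\mu^2)$. Theorems \ref{t1} and \ref{t2} are invariant under this change. Unless otherwise stated, we therefore assume
\[
\mu=1,\qquad\nu\ge1,\qquad0\le\rho_0\le1 .
\]
With $\na^\perp=(-\partial_2,\partial_1)$, the equations give
\begin{equation}\label{eq}
\rho\dot u=\na F+\na^\perp\om,\qquad \dot P=-\ga P\Div u,\qquad \nu\Div u=F+P .
\end{equation}

\begin{lemma}[\cite{LL,LX}]\label{loc}
Under \eqref{data} there is a maximal $T^*\in(0,\infty]$ such that a unique strong solution exists on $[0,T]$ for all $T<T^*$. If $T^*<\infty$, then $\rho$ is unbounded on $\R^2\times(0,T^*)$.
\end{lemma}

Local existence and uniqueness are proved in \cite{LL}. The second assertion is given by Lemmas 4.1--4.3 of \cite{LX} and the extension argument in Section 5 there. Those lemmas are stated under a standing smallness assumption, but their proofs use only finite energy and an upper bound for $\rho$. Indeed, on a bounded time interval these two facts control $\na u$ and $\sqrt{t\rho}\,\dot u$ in $L^\infty L^2$, $\sqrt t\,\na\dot u$ in $L^2L^2$, and the first moment of $\rho$. From these follow in turn the bounds for $\rho\dot u$ in $L^{(q+1)/q}L^q$, for $\na\rho$ in $L^\infty L^q$, and for the weighted norms.

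In the class \eqref{class}, $F$ and $\na u$ belong to $L^1(0,T;L^\infty)$. So $u$ has a flow $X_t$ of bi-Lipschitz maps of $\R^2$, which carries $\rho_0dx$ to $\rho\,dx$. The weighted Calder\'on--Zygmund inequality gives $\sqrt t\,(1+|x|)^{1/2}\na^2u\in L^\infty L^2$, and hence $\na\dot u\in L^2(s,T;L^2)$ for $s>0$. The energy identities below are then justified by the usual mollification in time in Lagrangian coordinates.

Next we record a consequence of Trudinger's inequality.

\begin{lemma}\label{lp}
Let $w\ge0$ vanish outside $B=B_R(z)$, with $\|w\|_2\le KR$ and $\int w\le m$, where $m>0$. For $0<r\le R$ and $\na v\in L^2$,
\[
\int w|v-v_{B_r(z)}|^2dx\le Cm\Big(\log\Big(e+\frac{KR^2}m\Big)+\log\frac Rr\Big)\|\na v\|_2^2,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
For $p\ge1$ we have $\|v-v_B\|_{L^{4p}(B)}^2\le CpR^{1/p}\|\na v\|_2^2$. Thus
\[
\int w|v-v_B|^2dx\le m^{1-1/p}\|w\|_2^{1/p}\|v-v_B\|_{L^{4p}(B)}^2\le Cpm(KR^2/m)^{1/p}\|\na v\|_2^2 .
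\]
The choice $p=\log(e+KR^2/m)$ settles the case $r=R$. That case, applied to $w=\one_{B_r(z)}$, gives $|v_{B_r(z)}-v_B|^2\le C(1+\log(R/r))\|\na v\|_2^2$, and the general case follows.
\end{proof}

\begin{lemma}\label{near}
Let $w,\sigma\ge0$ vanish outside $B=B_R(z)$, and suppose that
\[
\|\sigma\|_2\le KR,\qquad\int(w+w^4)dx\le K\eta,\qquad0\le\eta\le\int\sigma\,dx .
\]
Then
\[
\int\frac{w|v|}{|y-z|}dy\le C(K)\big(\|\sqrt\sigma\,v\|_2+\eta^{1/4}R^{1/2}\|\na v\|_2\big).
\]
\end{lemma}

\begin{proof}
We may assume $\eta>0$ and, after decreasing $\sigma$, that $\int\sigma=\eta$. Note that $\eta\le CR^2$. Splitting at $|y-z|=\sqrt\eta$ gives $\int w|y-z|^{-1}dy\le C\sqrt\eta$. By Lemma \ref{lp},
\[
\sqrt\eta\,|v_B|\le\|\sqrt\sigma\,v\|_2+\|\sqrt\sigma(v-v_B)\|_2\le\|\sqrt\sigma\,v\|_2+C\eta^{1/4}R^{1/2}\|\na v\|_2 .
\]
Finally, H\"older's inequality with exponents $4,12,3/2$ bounds $\int w|v-v_B||y-z|^{-1}dy$ by $C\eta^{1/4}R^{1/6}R^{1/3}\|\na v\|_2$.
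\end{proof}

We also need local elliptic estimates that are uniform in $\nu$. Put
\[
Q(z,R,r)\triangleq\sum_{j\ge0}(2^jR)^{-1/2}\|\rho\dot u\|_{L^{4/3}(B_{2^jR}(z)\cap B_r(z))}.
\]

\begin{lemma}\label{ell}
For almost every $t$, all $z\in\R^2$ and $0<R\le r/2$, with an absolute constant $C$,
\begin{gather}
|F(z)|\le\frac{\|F\|_2}r+\int_{B_r(z)}\frac{\rho|\dot u|}{|y-z|}dy,\qquad
\int_{B_r(z)\setminus B_R(z)}\frac{\rho|\dot u|}{|y-z|}dy\le CQ(z,R,r),\label{Fpt}\\
R^{-1/2}\|\na u\|_{L^4(B_R(z))}\le C\Big(\frac{\|\na u\|_2}r+\frac{\|P\|_{L^4(B_r(z))}}{\nu R^{1/2}}+Q(z,R,r)\Big).\label{lame}
\end{gather}
\end{lemma}

\begin{proof}
Let $B=B_r(z)$. The Newtonian potential of $\delta_z-|B|^{-1}\one_B$ vanishes outside $B$, and its gradient is at most $(2\pi|y-z|)^{-1}$. Testing $\Delta F=\Div(\rho\dot u)$ with it gives the first inequality. The second is H\"older's inequality on dyadic annuli.

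For \eqref{lame}, write $u=u_1+u_2+u_3$. Here $u_1$ is the convolution of $\rho\dot u\one_B$ with the fundamental solution of $\Delta+(\nu-1)\na\Div$, and $u_2=\nu^{-1}\na\Delta^{-1}(P\one_B)$. The symbol of that fundamental solution is $-|\xi|^{-2}I+(1-\nu^{-1})|\xi|^{-4}\xi\otimes\xi$. Hence $|\na u_1(x)|\le C\int_B\rho|\dot u||x-y|^{-1}dy$ uniformly in $\nu\ge1$. The Hardy--Littlewood--Sobolev inequality on $B_{2R}(z)$ and \eqref{Fpt} outside it give $\|\na u_1\|_{L^4(B_R(z))}\le CR^{1/2}Q$. Also $\|\na u_2\|_4\le C\nu^{-1}\|P\|_{L^4(B)}$. The remainder $u_3$ solves the homogeneous Lam\'e system in $B$, so it is biharmonic there and
\[
\sup_{B_{r/2}(z)}|\na u_3|\le Cr^{-2}\|\na u_3\|_{L^1(B)}\le C\big(r^{-1}\|\na u\|_2+r^{-1}\|\rho\dot u\|_{L^1(B)}+r^{-1/2}\|\na u_2\|_4\big).
\]
The middle term is at most $CQ$.
\end{proof}

\section{A priori estimates (I): energy estimates}\label{s3}

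In Sections \ref{s3} and \ref{s4}, $(\rho,u)$ is a strong solution on $[0,T]$ whose data satisfy \eqref{small}, and $C$ depends only on $\ga$. Set
\[
L\triangleq1+\log\nu,\qquad E\triangleq\ve\nu L^{-1/2},\qquad N\triangleq\ve^{-1/2}\nu L^{-1/2},\qquad\Ga\triangleq e^N .
\]
Then $\mathcal E_0\le E$, $\ve\le E\le\ve\nu$, $E=\ve^{3/2}N$, $N\ge(\nu/\ve)^{1/2}$ and $LEN=\ve^{1/2}\nu^2$. It follows that, for given $C,c>0$,
\begin{equation}\label{abs}
C\ve^{-1}\nu^Ce^{CE}\le\Ga^c\qquad\text{for all }\nu\ge1,\text{ if $\ve$ is small enough.}
\end{equation}
We use \eqref{abs} finitely many times, often without comment. Further, let
\[
T_1\triangleq\min\{T,\nu\},\qquad b(t)\triangleq(1+t/\nu)^{-1/\ga},\qquad\ell(t)\triangleq\Ga\sqrt t,
\]
\[
M(x,R)\triangleq\int_{B_R(x)}\rho_0\,dy,\qquad m(x,t)\triangleq M(x,\ell(t)),\qquad\Omega_R(x,t)\triangleq X_t(B_R(x)).
\]
Thus $1/2\le b\le1$ on $[0,T_1]$, and the material disc $\Omega_R(x,t)$ has mass $M(x,R)$. A time integral $\int_s^t$ is always taken over $(s,t)\cap(0,T)$, and it is zero if $s\ge t$.

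The central a priori estimate is the following.

\begin{proposition}\label{prop}
There is $\ve=\ve(\ga)>0$ with the following property. Suppose that, for all $s>0$, $0<t\le T_1$ and $x,y\in\R^2$,
\begin{gather}
\int_s^{\Ga s}\|F\|_\infty\,d\tau\le\nu,\tag{H1}\label{H1}\\
\int_{m(x,t)}^t|F(X_\tau(x),\tau)|\,d\tau\le\nu,\tag{H2}\label{H2}\\
|X_t(x)-X_t(y)|\ge\tfrac14|x-y|\quad\text{whenever }|x-y|^2\ge\Ga m(x,t).\tag{H3}\label{H3}
\end{gather}
Then \eqref{H1} and \eqref{H2} hold with $\nu/2$ in place of $\nu$, and \eqref{H3} holds with $1/2$ in place of $1/4$.
\end{proposition}

It is proved at the end of Section \ref{s4}. The first lemma needs none of its hypotheses.

\begin{lemma}\label{en}
We have
\[
\int_0^Tb\Big(\|\om\|_2^2+\nu\|\Div u\|_2^2+\frac1\nu\int P\min\{P,b^\ga\}dx\Big)dt\le CE .
\]
\end{lemma}

\begin{proof}
Let $\psi(\xi)=(\ga\xi-\xi^\ga)/(\ga-1)$ for $0\le\xi\le1$, and $\psi(\xi)=1$ for $\xi\ge1$. Then $0\le\psi\le1$ and $\psi-\xi\psi'=\min\{1,\xi^\ga\}$. With $k^\ga=\ga(2\ga-1)$, define
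\[
g(\rho,t)=\int_0^\rho\sigma^{\ga-2}\,b\,\psi(k\sigma/b)\,d\sigma,\qquad\text{so that }0\le g\le C\rho^\ga .
\]
Since $b'=-b^{1+\ga}/(\ga\nu)$,
\[
-\rho\,\partial_tg=\frac{b^{1+\ga}\rho}{\ga\nu}\int_0^\rho\sigma^{\ga-2}\min\{1,(k\sigma/b)^\ga\}d\sigma\ge\frac b\nu P\min\{P,(b/k)^\ga\}.
\]
Multiply the momentum equation by $b(u-U)$ and use $b'\le0$ and the continuity equation. This gives
\begin{multline*}
\frac d{dt}\int\Big(\frac b2\rho|u-U|^2+\rho g\Big)dx+b\|\om\|_2^2+b\nu\|\Div u\|_2^2+\frac b\nu\int P\min\{P,(b/k)^\ga\}dx\\
\le b\int P\big(1-\psi(k\rho/b)\big)\Div u\,dx\le\frac{b\nu}2\|\Div u\|_2^2+\frac b{2\nu}\int_{\{\rho\le b/k\}}P^2dx .
\end{multline*}
The left side absorbs both terms on the right, and we integrate in time.
\end{proof}

Next we estimate how much gas can be strongly compressed. Write $\rho=\rho^\flat+\rho^\sharp$, where $\rho^\sharp=\rho\one_{\{\rho>e^{11}\}}$ for $t\le\nu$ and $\rho^\sharp=0$ for $t>\nu$.

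\begin{lemma}\label{comp}
Assume \eqref{H1}, and let $1\le p\le4\ga$. Then, for $0<t\le T$,
\begin{equation}\label{glob}
P\le C\nu/t,\qquad\rho^\flat\le Cb,\qquad\|\rho^\sharp\|_p^p\le C\theta,\quad\text{where }\theta(t)\triangleq\Ga^{-4}t\,\one_{\{t\le\nu\}} .
\end{equation}
More precisely, let $t\le T_1$ and $\tau\ge0$, and let $S\subset\R^2$ be a measurable set such that $\int_\tau^t|F(X_s(y),s)|ds\le4\nu$ for all $y\in S$. Then
\begin{equation}\label{local}
\int_{X_t(S)}(\rho^\sharp)^pdx\le C\Ga^{-4}\tau .
\end{equation}
\end{lemma}

\begin{proof}
First, along a path with $\rho_0>0$, \eqref{eq} gives $(1/P)'=\ga\nu^{-1}(1+F/P)$. Hence
\begin{equation}\label{ode}
\frac1{P(t)}=\frac1{P(0)}\exp\Big(\frac\ga\nu\int_0^tF\Big)+\frac\ga\nu\int_0^t\exp\Big(\frac\ga\nu\int_s^tF\Big)ds .
\end{equation}
Keeping only $s\in(t/2,t)$ and using \eqref{H1}, we get $P\le C\nu/t$. This also gives $\rho^\flat\le Cb$.

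Next, let $k\ge e^{11}$. Suppose that $S_k=\{y\in S:\rho(X_t(y),t)>k\}$ has mass $m_k=\int_{S_k}\rho_0>0$, and let $\mathsf a(s)$ be the area of $X_s(S_k)$. Then $m_k\le\mathsf a(0)<\infty$, $\mathsf a(t)\le m_k/k$ and $|(\sqrt{\mathsf a})'|\le\frac12\|\Div u\|_2$. By Lemma \ref{en}, $\int_0^{T_1}\|\Div u\|_2^2dt\le C\ve\le1$. Therefore $\mathsf a(s_0)\ge m_k/4$ at $s_0=\min\{m_k,t\}$. For $y\in S$, \eqref{H1} and the hypothesis give
\[
\frac1\nu\int_{s_0}^t|F(X_s(y),s)|ds\le5+\frac1N\log_+\frac\tau{m_k}.
\]
Since $\Div u\ge F/\nu$, we conclude that
\[
\frac{m_k}k\ge\mathsf a(t)\ge\frac{m_k}{4e^5}\exp\Big(-\frac1N\log_+\frac\tau{m_k}\Big).
\]
As $4e^5<e^7$, this means $m_k\le\tau(e^7/k)^N=\Ga^{-4}\tau(e^{11}/k)^N$. Integration in $k$ gives \eqref{local}, because $N\ge4\ga$. The case $S=\R^2$, $\tau=t$ completes \eqref{glob}.
\end{proof}

In particular,
\begin{equation}\label{L2}
\|\rho(\cdot,t)\|_{L^2(B_R(z))}\le CR\qquad\text{if }R^2\ge t .
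\end{equation}
We turn to the derivatives of $u$. Define
\[
A\triangleq\|\om\|_2^2+\nu^{-1}\big(\|F\|_2^2+\|P\|_2^2\big),\qquad D\triangleq\|\sqrt\rho\,\dot u\|_2,\qquad G\triangleq\|\na\dot u\|_2,
\]
\[
Y\triangleq\|\om\|_4+\nu^{-1/2}\|F\|_4+\nu^{-1}\|P\|_4 .
\]
Then $\|\na u\|_2^2\le2A$ and $\|\na u\|_4\le CY$.

\begin{lemma}\label{clock}
Assume \eqref{H1}. There is $C_1=C_1(\ga)\ge1$ such that the solution of
\[
h'=1-2C_1bAh,\qquad h(0)=0,
\]
satisfies, for $0<s\le t\le T$,
\begin{gather}
te^{-CE}\le h(t)\le t,\qquad\int_s^t\frac{d\tau}h\le\log\frac ts+CE,\label{h}\\
\int_0^Tb\big(A+hD^2+h^2Y^4+\nu^{-1}h^2G^2\big)dt\le CE .\label{main}
\end{gather}
\end{lemma}

\begin{proof}
First, \eqref{glob} gives $P^2\le CP\min\{P,b^\ga\}+(\rho^\sharp)^{2\ga}$. So Lemma \ref{en} yields
\[
\int_0^TbA\,dt\le CE+C\Ga^{-4}\nu\le CE .
\]
For any fixed $C_1$, \eqref{h} now follows from $h(t)=\int_0^t\exp(-2C_1\int_s^tbA)ds$ and $1/h=(\log h)'+2C_1bA$.

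Next, let $f$ be $F$ or $\om$. Splitting $\rho$ in \eqref{eq}, we obtain $\na f=f_1+f_2$ with
\[
\|f_1\|_2\le C\|\rho^\flat\dot u\|_2\le Cb^{1/2}D,\qquad\|f_2\|_{4/3}\le C\|\rho^\sharp\dot u\|_{4/3}\le C\theta^{1/4}D .
\]
Since $|f(x)-f_{B_r(x)}|\le C\int_{B_r(x)}|\na f||x-y|^{-1}dy$, we have
\[
\|f\|_4\le C\big(r^{-1/2}\|f\|_2+r^{1/2}\|f_1\|_2+\|f_2\|_{4/3}\big).
\]
Optimizing in $r$, and using $P\le C\nu/t$ for the last term of $Y$, we get
\begin{equation}\label{Y}
Y^2\le C\big((bA)^{1/2}D+\theta^{1/2}D^2+A^{1/2}t^{-1}\big).
\end{equation}

A direct computation gives
\begin{equation}\label{kin}
\dot F=\nu\Div\dot u-\nu(\Div u)^2+2\nu\det\na u+\ga P\Div u,\qquad\dot\om=\curl\dot u-\om\Div u .
\end{equation}
Insert this into $D^2=-\int(F\Div\dot u+\om\curl\dot u)dx$ and add the equation for $\|P\|_2^2$. The result is
\[
\frac{A'}2+D^2=\int\Big(\frac{F^2+2\ga FP-(2\ga-1)P^2}{2\nu}-F\Div u-\frac{\om^2}2\Big)\Div u\,dx+2\int F\det\na u\,dx .
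\]
The first integral is at most
\[
C\nu^{-2}\big(\|F\|_3^3+\|P\|_3^3\big)+\|\om\|_4^2\|\Div u\|_2\le CA^{1/2}Y^2+CA/t .
\]
In the second, put $F^\sharp=\Delta^{-1}\Div(\rho^\sharp\dot u)$. Then $\|F^\sharp\|_4\le C\theta^{1/4}D$ and $\|\na(F-F^\sharp)\|_2\le Cb^{1/2}D$. The inequality $|\int f\det\na u\,dx|\le C\|\na f\|_2\|\na u\|_2^2$ (see \cite{CLMS}) gives
\[
\Big|\int F\det\na u\,dx\Big|\le Cb^{1/2}DA+C\theta^{1/4}DA^{1/2}Y .
\]
With \eqref{Y}, we arrive at $A'+2D^2\le C(b^{1/2}AD+(\theta A)^{1/2}D^2+A/t)$. As long as $tbA\le\Ga$ we have $\theta A\le2\Ga^{-3}$, and so
\begin{equation}\label{A}
A'+D^2\le C_1bA^2+C_1A/t .
\end{equation}
This fixes $C_1$. Since $h\le t$ and $b'\le0$,
\[
(hbA)'+hbD^2\le bA\,(1+C_1-C_1hbA).
\]
Hence $hbA\le2$, and $tbA\le2e^{CE}\le\Ga/2$. By continuity these bounds and \eqref{A} hold on $(0,T]$. Integration gives $\int_0^ThbD^2dt\le CE$.

Finally, apply $\partial_t+\Div(u\,\cdot)$ to each component of the first equation in \eqref{eq}, using
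\[
\partial_t\partial_jf+\Div(u\,\partial_jf)=\partial_j(\dot f+f\Div u)-\Div(f\partial_ju),
\]
and multiply by $\dot u$. We get
\[
\tfrac12(D^2)'\le-\int(\dot F\Div\dot u+\dot\om\curl\dot u)dx+C\int(|F|+|\om|)|\na u||\na\dot u|dx .
\]
By \eqref{kin} and Young's inequality,
\begin{equation}\label{D}
(D^2)'+G^2\le C\nu Y^4 .
\end{equation}
Thus $\Phi=h^2bD^2$ satisfies $\Phi(0+)=0$ and $\Phi'+h^2bG^2\le2hbD^2+C\nu h^2bY^4$. From \eqref{Y}, $hbA\le2$ and $\theta\le\Ga^{-3}hb$ we have
\[
h^2bY^4\le C\big(hbD^2+bA+\Ga^{-3}hbD^2\,\Phi\big).
\]
Since $\nu\Ga^{-3}E\le1$, Gronwall's inequality gives $\Phi\le C\nu E$. The rest of \eqref{main} follows.
\end{proof}

At distances larger than $\sqrt{\Ga t}$, the flow hardly distorts the plane.

\begin{lemma}\label{flow}
Assume \eqref{H1}. For $t\le T_1$ and $x,y\in\R^2$,
\begin{equation}\label{dist}
\big||X_t(x)-X_t(y)|^{1/2}-|x-y|^{1/2}\big|\le C\int_0^t\|\na u\|_4ds\le\tfrac18(\Ga t)^{1/4}.
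\end{equation}
Consequently,
\begin{equation}\label{incl}
B_{R/2}(X_t(x))\subset\Omega_R(x,t)\subset B_{2R}(X_t(x))\qquad\text{if }R^2\ge\Ga t .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds for every $t$, by Morrey's estimate $|u(x)-u(y)|\le C|x-y|^{1/2}\|\na u\|_4$. By \eqref{h} and \eqref{main}, the integral is at most $CE^{1/4}(\int_0^th^{-2/3}ds)^{3/4}\le Ce^{CE}t^{1/4}$. The inclusions follow because $X_t$ is onto.
\end{proof}

\section{A priori estimates (II): estimates along particle paths}\label{s4}

If $|y-x|\le\ell(t)/2$, then $m(y,t/4)\le m(x,t)$. Thus \eqref{H2} at time $t/4$ and \eqref{H1} give
\begin{equation}\label{nb}
\int_{m(x,t)}^t|F(X_s(y),s)|ds\le2\nu\qquad\text{for }t\le T_1,\ |y-x|\le\ell(t)/2 .
\end{equation}
We first use this to bound $F$ without an upper bound for $\rho$.

\begin{lemma}\label{flux}
Assume \eqref{H1} and \eqref{H2}. Then, for almost every $t\le T$,
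\begin{equation}\label{Finf}
h\|F\|_\infty^2\le Cb\big(A+LhD^2+\nu^{-1}h^2G^2\big),
\end{equation}
and, for all $s>0$,
\begin{equation}\label{H1+}
\int_s^{\Ga s}\|F\|_\infty dt\le C\ve^{1/4}\nu .
\end{equation}
\end{lemma}

\begin{proof}
Let $z=X_t(x)$, $r_1=(h/(\nu b))^{1/2}$ and $r_2=\nu r_1$. We use \eqref{Fpt} with $r=r_2$. Its first term is at most $(bA/h)^{1/2}$. Apply Lemma \ref{near} on $B_{r_1}(z)$ with $w=\sigma=\rho^\flat/b$ and $\eta=\int_{B_{r_1}(z)}w\le Cr_1^2$, and the Cauchy--Schwarz inequality on the remaining annulus. This gives
\[
\int_{B_{r_2}(z)}\frac{\rho^\flat|\dot u|}{|y-z|}dy\le C(bL)^{1/2}D+Cbr_1G .
\]

The part $\rho^\sharp$ occurs only for $t\le T_1$. Then $B_{r_2}(z)\subset\Omega_{\ell(t)/2}(x,t)$ by \eqref{incl}. By \eqref{nb}, \eqref{local} and \eqref{L2}, Lemma \ref{near} applies on $B_{2\ell(t)}(z)$ with
\[
w=\rho^\sharp\one_{\Omega_{\ell(t)/2}(x,t)},\qquad\sigma=\rho\one_{\Omega_{\ell(t)}(x,t)},\qquad\eta=\Ga^{-4}\min\{m(x,t),t\}.
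\]
So $\rho^\sharp$ contributes at most $CD+C(t/\Ga)^{1/2}G\le CD+C(h/\nu)^{1/2}G$. This proves \eqref{Finf}.

By \eqref{Finf}, \eqref{main} and \eqref{h}, the left side of \eqref{H1+} is at most $C(LE)^{1/2}(N+CE)^{1/2}\le C\ve^{1/4}\nu$.
\end{proof}

The next lemma is the main step. It concerns the acceleration of a material disc,
\[
V_R(x,t)\triangleq\|\sqrt\rho\,\dot u\|_{L^2(\Omega_R(x,t))}.
\]
The trivial bound $V_R\le D$ would cost a factor $\log^{1/2}(T_1/s)$ on $(s,T_1)$. We show that $T_1$ can be replaced by $R^2$ in this factor.

\begin{lemma}\label{tv}
Assume \eqref{H1}. For all $x\in\R^2$, $R>0$ and $0<s<T_1$,
\[
\int_s^{T_1}V_R(x,t)dt\le C\ve^{1/4}\nu\Big(1+\frac1N\log_+\frac{R^2}s\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $m_0=M(x,R)\le\pi R^2$. We may assume $m_0>0$. For $j\ge0$ put
\[
\Lambda_j=2^j\log(10^4R^2/m_0),\qquad R_j=(m_0e^{\Lambda_j})^{1/2},\qquad M_j=M(x,R_j)\ge m_0 .
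\]
Then $R_0=100R$, $\Lambda_0\ge8$ and $R_{j+1}/R_j=e^{\Lambda_j/2}$. Define
\[
\alpha_j=\frac1{\Lambda_j^{1/2}M_j},\qquad\beta_j=\sum_{i=2}^{j+1}\Lambda_i^{1/2}\,\frac{M_i-M_{i-1}}{M_i},\qquad\kappa(\tau)=\inf_{j\ge0}\Big(\alpha_j+\frac{\beta_j}\tau\Big),
\]
with $\beta_0=0$. These quantities depend only on $\rho_0$, $x$ and $R$.

\emph{Step 1.} We claim that
\begin{equation}\label{kap}
\int_0^\infty\kappa^2d\tau\le C/m_0 .
\end{equation}
If all $\beta_j$ vanish, then $\kappa=0$. Otherwise $\tau_j=\beta_{j+1}/\alpha_j$ is nondecreasing and tends to infinity. With $\tau_{-1}=0$,
\[
\int_{\tau_{j-1}}^{\tau_j}\big(\alpha_j^2+\beta_j^2\tau^{-2}\big)d\tau\le\alpha_j\beta_{j+1}+\alpha_{j-1}\beta_j,
\]
where the last term is absent if $\beta_j=0$. So \eqref{kap} follows from
\[
\sum_{j\ge0}\alpha_j\beta_{j+1}=\sum_{i\ge2}\frac{M_i-M_{i-1}}{M_i}\sum_{j\ge i-2}\frac{2^{(i-j)/2}}{M_j}\le C\sum_{i\ge2}\Big(\frac1{M_{i-2}}-\frac1{M_i}\Big)\le\frac C{m_0}.
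\]

\emph{Step 2.} Let $Z=\|F\|_2+\|\om\|_2+hG$. We claim that, for almost every $t\le T_1$ with $h(t)\ge\Ga^3R^2$,
\begin{equation}\label{Vk}
V_R(x,t)\le Ck(h(t))Z(t),\qquad k(\tau)\triangleq m_0^{1/2}\big(\kappa(\tau)+\tau^{-1}\log^{1/2}(\tau/m_0)\big).
\end{equation}
Write $\tau=h(t)$, $z=X_t(x)$, $r=\tau m_0^{-1/2}$ and $\Lambda=\log(r^2/m_0)=2\log(\tau/m_0)$. Then $r^2\ge\Ga^3\tau/\pi\ge\Ga t$ and $r>R_0$. Let $\bar v$ be the mean of $\dot u$ over $B_{2r}(z)$. Put $\Omega^i=\Omega_{R_i}(x,t)$ and $\Omega^{-1}=\emptyset$. By \eqref{incl}, $\Omega^i$ lies in the disc of radius $2\max\{R_i,r\}$ about $z$. So Lemma \ref{lp} and \eqref{L2} show that
\begin{equation}\label{osc}
\int w|\dot u-\bar v|^2dy\le C\Big(\int w\,dy+m_0e^{-\Lambda_i}\Big)(\Lambda_i+\Lambda)G^2\qquad\text{if }0\le w\le\rho\one_{\Omega^i}.
\end{equation}

Take $j$ with $R_j\ge r$. Let $\chi$ equal $1$ on $B_{2R_j}(z)$, vanish outside $B_{R_{j+1}/2}(z)$, and be affine in $\log|y-z|$ in between. Then $\|\na\chi\|_2^2\le C/\Lambda_j$, and $\one_{\Omega^j}\le\chi\le\one_{\Omega^{j+1}}$ by \eqref{incl}. Put
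\[
w_i=\int_{\Omega^i\setminus\Omega^{i-1}}\rho\chi\,dy,\qquad W=\int\rho\chi\,dy=M_j+w_{j+1}.
\]
We have $w_i/W\le(M_i-M_{i-1})/M_i$ for $1\le i\le j+1$. For $i=j+1$ this holds because $\xi/(M_j+\xi)$ increases with $\xi$. Now test the momentum equation \eqref{eq} with $\chi$, and use \eqref{osc} on each $\Omega^i\setminus\Omega^{i-1}$:
\begin{align*}
W|\bar v|&\le\Big|\int\chi\rho\dot u\,dy\Big|+\int\chi\rho|\dot u-\bar v|dy\\
&\le C\Lambda_j^{-1/2}(\|F\|_2+\|\om\|_2)+CG\sum_{i=0}^{j+1}\big(w_i+m_0e^{-\Lambda_i}\big)\big(\Lambda_i^{1/2}+\Lambda^{1/2}\big).
\end{align*}
Since $\Lambda_1\le2\Lambda$, it follows that
\[
|\bar v|\le C\big(\alpha_j+\tau^{-1}\beta_j+\tau^{-1}\Lambda^{1/2}\big)Z .
\]
This bound extends to all $j\ge0$. Indeed, the first index $j_0$ with $R_{j_0}\ge r$ has $\Lambda_{j_0}\le2\Lambda$. Hence $\beta_{j_0}\le C\Lambda^{1/2}$, while $\alpha_{j_0}\le\alpha_j$ for $j<j_0$. Finally, \eqref{osc} with $i=0$ gives $V_R\le m_0^{1/2}(|\bar v|+C\Lambda^{1/2}G)$, and \eqref{Vk} follows.

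\emph{Step 3.} The weight $h$ need not be monotone, so let $H(t)=\max_{[0,t]}h$. Then $0\le H'\le1$, $H'=0$ where $h<H$, and $H=h$ near $t=0$. Thus $H'/h=(\log H)'$ almost everywhere, and
\[
\int_0^{T_1}\frac{1-H'}h\,dt=\log\frac{h(T_1)}{H(T_1)}+2C_1\int_0^{T_1}bA\,dt\le CE .
\]
We split $dt=(1-H')dt+H'dt$. From $V_R\le D$, \eqref{main} and $H(s)\ge s/\Ga$, we get
\[
\int_s^{T_1}V_R(1-H')dt\le CE,\qquad\int_s^{T_1}V_R\one_{\{H<\Ga^3R^2\}}H'dt\le C\Big(E\log_+\frac{\Ga^4R^2}s\Big)^{1/2}.
\]
By \eqref{kap}, $\int_{m_0}^\infty k^2d\tau\le C$. So \eqref{Vk} and \eqref{main} give
\[
\int_s^{T_1}V_R\one_{\{H\ge\Ga^3R^2\}}H'dt\le C\Big(\int_{m_0}^\infty k^2d\tau\Big)^{1/2}\Big(\int_0^{T_1}Z^2dt\Big)^{1/2}\le C(\nu E)^{1/2}.
\]
Each of $E$, $(\nu E)^{1/2}$ and $(EN)^{1/2}$ is at most $\ve^{1/4}\nu$, which proves the lemma.
\end{proof}

We can now close the three estimates.

\begin{proof}[Proof of Proposition \ref{prop}]
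The improvement of \eqref{H1} is \eqref{H1+}. Fix $x$ and $t\le T_1$. If $m(x,t)\ge t$, the integral in \eqref{H2} is empty and the improved \eqref{H3} follows from \eqref{dist}. Otherwise, take any $m$ with $m(x,t)<m<t$. It is enough to prove both improvements with $m$ in place of $m(x,t)$, and then to let $m$ decrease to $m(x,t)$.

First we make a preliminary estimate. Write $z_s=X_s(x)$ and $r=\ell(t)/8$. Since $m(x,\cdot)$ is nondecreasing, \eqref{H3} gives
\begin{equation}\label{inc2}
B_{R/4}(z_s)\subset\Omega_R(x,s)\qquad\text{for }s\le t,\ R^2\ge\Ga m .
\end{equation}
In particular $B_r(z_s)\subset\Omega_{\ell(t)/2}(x,s)$. This set has mass at most $m$, so \eqref{nb} and \eqref{local} yield
\begin{equation}\label{sparse}
\int_{B_r(z_s)}(\rho^2+P^4)dy\le Cm,\qquad s\le t .
\end{equation}
Let $R^2\ge\Ga m$. By H\"older's inequality, \eqref{inc2}, \eqref{sparse} and Lemma \ref{tv},
\begin{equation}\label{Q}
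\int_m^tQ(z_s,R,r)ds\le C\sum_{j\ge0}\Big(\frac m{4^jR^2}\Big)^{1/4}\int_m^tV_{2^{j+2}R}(x,s)ds\le C\nu\Ga^{-1/8}.
\end{equation}

Next we improve \eqref{H3}. Let $R=|x-y|$ satisfy $R^2\ge\Ga m$. If $R^2\ge\Ga t$, then \eqref{dist} suffices. If not, then $R\le r/2$. Put $\delta(s)=\min\{R,|X_s(y)-z_s|\}$. By \eqref{dist}, $\delta(m)^{1/2}\ge\frac78R^{1/2}$. Morrey's inequality on $B_R(z_s)$ gives $(\delta^{1/2})'\ge-C\|\na u\|_{L^4(B_R(z_s))}$. By \eqref{lame}, \eqref{main}, \eqref{sparse}, \eqref{Q} and $t\le\nu$,
\[
R^{-1/2}\int_m^t\|\na u\|_{L^4(B_R(z_s))}ds\le C\big(E^{1/2}\Ga^{-1}+\Ga^{-1/4}+\nu\Ga^{-1/8}\big)\le\Ga^{-1/10}.
\]
Hence $\delta(t)^{1/2}\ge\frac34R^{1/2}$, and so $\delta(t)\ge R/2$.

Finally we improve \eqref{H2}. By \eqref{H1+}, the interval $(m,\Ga^3m)$ contributes at most $C\ve^{1/4}\nu$. Let then $\Ga^3m<s<t$, and set $R=\ell(m)$ and $m'=m(x,m)=M(x,R)\le m$. Using \eqref{nb} at the two times $m$ and $t$, we get
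\[
\int_{m'}^t|F(X_\tau(y),\tau)|d\tau\le4\nu\qquad\text{for }|y-x|\le R/2 .
\]
By \eqref{local}, $w=\rho\one_{\Omega_{R/2}(x,s)}$ therefore satisfies $\int(w+w^4)\le Cm'$. By \eqref{incl} and \eqref{L2}, Lemma \ref{near} applies on the disc of radius $2\sqrt{\Ga s}$ about $z_s$, with $\sigma=\rho\one_{\Omega_R(x,s)}$ and $\eta=m'$. Moreover $B_{R/8}(z_s)\subset\Omega_{R/2}(x,s)$ by \eqref{inc2}. So \eqref{Fpt} gives
\[
|F(z_s,s)|\le r^{-1}\|F\|_2+CQ(z_s,R/8,r)+CV_R(x,s)+C(\Ga ms)^{1/4}G .
\]
Integrate over $(\Ga^3m,t)$. By \eqref{main}, \eqref{Q} and Lemma \ref{tv}, the first three terms contribute at most $C\Ga^{-1}(\nu E)^{1/2}$, $C\nu\Ga^{-1/8}$ and $C\ve^{1/4}\nu$. The last one contributes at most
\[
C(\Ga m)^{1/4}(\Ga^3m)^{-1/4}\Big(\int_0^{T_1}s^2G^2ds\Big)^{1/2}\le C\Ga^{-1/2}e^{CE}(\nu E)^{1/2}.
\]
The total is less than $\nu/2$ if $\ve=\ve(\ga)$ is small.
\end{proof}

\section{Proofs of Theorems \ref{t1}--\ref{t3}}\label{s5}

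\begin{proof}[Proof of Theorem \ref{t1}]
Let $T^*$ be as in Lemma \ref{loc}, and let $\mathcal T$ be the set of $T\in(0,T^*)$ for which \eqref{H1}--\eqref{H3} hold. From a time $T$ to a time $T'>T$, the left sides of \eqref{H1} and \eqref{H2} grow by at most $\int_T^{T'}\|F\|_\infty dt$, because $m(x,\cdot)$ is nondecreasing. For the same reason, no new pairs enter \eqref{H3}. Distances between particles change by a factor of at most $\exp\int_T^{T'}\|\na u\|_\infty dt$. Hence $\mathcal T$ contains all small $T$, is relatively closed, and is open by Proposition \ref{prop}. Thus $\mathcal T=(0,T^*)$.

Now \eqref{glob} gives \eqref{univ} on $(0,T^*)$. The density is also bounded near $t=0$, by \eqref{class}. So $T^*=\infty$ by Lemma \ref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
From here on $t$ is large and constants may depend on the solution. Note that $h$ is comparable to $t$, and that $b$, $\rho_*$ and $R_*^{-2}$ are comparable to $t^{-1/\ga}$.

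\emph{Step 1: the pressure.} By \eqref{univ} and conservation of mass, $\|P\|_r\le Ct^{-1+1/(\ga r)}$. Together with the usual energy inequality, this gives $A\in L^1(\nu,\infty)$. Multiply \eqref{A} by $t$ and \eqref{D} by $t^2$. Then \eqref{Y} and Gronwall's inequality yield
\begin{equation}\label{crude}
\sup_{t\ge\nu}\big(tA+t^2D^2\big)+\int_\nu^\infty\big(tD^2+t^2G^2\big)dt<\infty .
\end{equation}
By \eqref{Finf}, $\int_\nu^\infty t^{1+1/\ga}\|F\|_\infty^2dt<\infty$, so $F\in L^1(0,\infty;L^\infty)$. Therefore \eqref{ode} becomes
\begin{equation}\label{asy}
\frac1{P(X_t(x),t)}=\frac{e^{O(1)}}{\rho_0(x)^\ga}+\frac{1+o(1)}{\rho_*(t)^\ga},\qquad\text{uniformly on }\{\rho_0>0\}.
\end{equation}
Thus $\|\rho\|_\infty\le(1+o(1))\rho_*$, and $\rho(X_t(x),t)/\rho_*\to1$ whenever $\rho_0(x)>0$. This is \eqref{Pr} for $r=\infty$. For $r<\infty$, apply dominated convergence to $\|P\|_r^r=\int\rho_0(x)\rho(X_t(x),t)^{\ga r-1}dx$.

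\emph{Step 2: the velocity.} Suppose that $\|\na u\|_4\le Ct^{-1+\alpha/2}$ for some $\alpha>0$. By \eqref{crude} and \eqref{Y}, this holds with $\alpha=1/2$. The first inequality in \eqref{dist} gives
\begin{equation}\label{spread}
|X_t(x)-X_t(y)|\le2|x-y|+Ct^\alpha .
\end{equation}
Since $\rho_0$ has a first moment, the mass outside $B_{2^jt^\alpha}(X_t(0))$ is at most $C2^{-j}$. Summing Lemma \ref{lp} over these dyadic annuli, with $K=Cb$, we obtain
\begin{equation}\label{poi}
\inf_{c\in\R^2}\int\rho|\phi-c|^2dx\le\Pi(t)\|\na\phi\|_2^2,\qquad\Pi(t)=C\log(e+t^{2\alpha-1/\ga}).
\end{equation}
As $\rho\dot u\in L^1$ is the divergence of an $L^2$ field, $\int\rho\dot u\,dx=0$. Hence $|\int\rho\dot u\cdot\phi\,dx|\le\Pi^{1/2}D\|\na\phi\|_2$. Taking $\phi=\dot u$, and also using \eqref{eq} and duality, we find
\[
D^2\le\Pi G^2,\qquad\|F\|_2^2+\|\om\|_2^2\le\Pi D^2 .
\]
Since $Y^4\le CAD^2+C\|P\|_4^4$, \eqref{D} and \eqref{crude} now give
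\[
(D^2)'+\Pi^{-1}D^2\le Ct^{-1}D^2+Ct^{-4+1/\ga}.
\]
By comparison, $D^2\le C\Pi\,t^{-4+1/\ga}$. It follows that $\|F\|_4+\|\om\|_4\le C/t$, and so $\|\na u\|_4\le Ct^{-1+1/(4\ga)}$.

We may therefore repeat the argument with $\alpha=1/(2\ga)$, for which $\Pi$ is constant. The outcome is
\begin{equation}\label{fine}
\|F\|_2+\|\om\|_2+D\le Ct^{-2+\frac1{2\ga}},\qquad\big(\|\na F\|_2^2+\|\na\om\|_2^2\big)^{1/2}=\|\rho\dot u\|_2\le Ct^{-2}.
\end{equation}
Interpolation gives the second part of \eqref{up}. The first part follows from it and \eqref{Pr}, because $\|\na u\|_p$ is comparable to $\|F+P\|_p+\|\om\|_p$.

To finish \eqref{gF}, suppose that $\|\rho\dot u\|_2=o(t^{-2})$. Let $S$ be a closed disc on which $\rho_0>0$. By \eqref{asy}, $\|\partial_t^2X_t\|_{L^2(S)}=o(R_*t^{-2})$. Integrating twice gives $X_t=tU_\infty+o(R_*)$ in $L^2(S)$, for some $U_\infty\in L^2(S)$. By \eqref{spread}, $U_\infty$ is constant. So half of the mass of $X_t(S)$ lies in a disc of radius $o(R_*)$, which contradicts $\rho\le C\rho_*$.

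\emph{Step 3: the profile.} Let $o_n$ denote any quantity with $\lim_{n\to\infty}\limsup_{t\to\infty}|o_n|=0$. Put $\rho_n=\rho\one_{\Omega_n(0,t)}$. Let $\mm_n$ be its mass, $z_n(t)$ its center of mass, and $J_n=\int\rho_n|y-z_n|^2dy$. By \eqref{spread}, the support of $\rho_n$ has diameter at most $4n+CR_*$, with $C$ independent of $n$.

Let $u_n=\nu^{-1}\rho_*^{\ga-1}\na\Delta^{-1}\rho_n$. By Step 1,
\[
\|P-\rho_*^{\ga-1}\rho_n\|_4^4\le C\rho_*^{4\ga-1}\int\rho_0\big|(\rho(X_t(x),t)/\rho_*)^{\ga-1}-\one_{B_n(0)}\big|^4dx=o_n\rho_*^{4\ga-1}.
\]
With \eqref{up}, this gives $\|\na(u-u_n)\|_4=o_nt^{-1}R_*^{1/2}$. We have $J_n'=2\int\rho_n(y-z_n)\cdot u\,dy$ and $\int\rho_n(y-z_n)dy=0$. Symmetrizing the double integral that comes from $u_n$, and applying Morrey's inequality to $u-u_n$, we get
\[
J_n'=\frac{\mm_n^2}{2\pi\nu}\rho_*^{\ga-1}+o_n\frac{R_*^2}t=\frac{\mm_n^2}{2\pi}\Big(\frac1{\rho_*}\Big)'+o_n\frac{R_*^2}t .
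\]
Hence $J_n=(\mm/2+o_n)R_*^2$. The function $\sigma_n=\rho_*\one_{B_{R_*}(z_n)}$ has mass $\mm$ and second moment $\mm R_*^2/2$. Therefore
\[
\int(\rho_n-\sigma_n)\zeta\,dy=o_n,\qquad\zeta=|y-z_n|^2R_*^{-2}-1 .
\]
The integrand is negative only where $\rho_n>\rho_*$ inside the disc, and that region contributes $o(1)$ by Step 1. So $\int|\rho_n-\sigma_n||\zeta|dy=o_n$. The annulus $\{|\zeta|\le\eta\}$ contributes at most $C\eta$ to $\|\rho_n-\sigma_n\|_1$, for any $\eta>0$. It follows that $\|\rho-\sigma_n\|_1=o_n$.

By conservation of momentum, $z_*$ is the center of mass of $\rho$. So \eqref{spread} gives
\[
\mm|z_*-z_n|\le\int_{|x|>n}\rho_0\,(4|x|+CR_*)dx=o_nR_* .
\]
This proves \eqref{disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Here we return to the original units.

(i) Fix a radial $\rho_0\in C_0^\infty(B_{2\delta}(0))$ with $0\le\rho_0\le1$ and $\rho_0=1$ on $B_\delta(0)$, where $\delta$ is small. Let $u_0=w_0(r)x/r$, with $r=|x|$ and $w_0\in C_0^\infty(0,\delta)$. The functional $w_0\mapsto\int w_0\,dr$ is unbounded on $L^2(r\,dr)$. So we can keep \eqref{small} and $C_0\le\eta$ while making $-\int w_0\,dr$ as large as we like.

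By uniqueness, $\rho$ is radial and $u=w(r,t)x/r$. Then $\om=0$, the origin is a particle path, and $F_r=(\rho w)_t+(\rho w^2)_r+\rho w^2/r$. Integrate in $r$ and $t$, and use $\nu(\log\rho)_t=-P-F$ at the origin. This gives
\[
\nu\log\rho(0,t)+\int_0^tP(0,s)ds\ge\int_0^\infty\rho w(r,t)\,dr-\int_0^\infty w_0\,dr .
\]
Suppose that $\rho\le K$. Choose $t\in(0,1)$ with $\|\na u(t)\|_2^2\le C_0/\mu$. Since $|w|/r\le|\na u|$, the first integral on the right has modulus at most $\|\rho\|_2\|\na u\|_2\le(K\mm\eta/\mu)^{1/2}$. Thus
\[
-\int_0^\infty w_0\,dr\le\nu\log K+K^\ga+(K\mm\eta/\mu)^{1/2},
\]
which is false for a suitable $w_0$.

(ii) Choose $\alpha$ with $1/2<\alpha<1/(2\ga-1)$. Take $u_0=0$ and $\rho_0=\delta(1-|x|^2)_+^\alpha$. Then \eqref{data} holds for $2<q<1/(1-\alpha)$, and \eqref{small} holds for small $\delta$. Put $P_*=\rho_*^\ga$ and $\Sigma_t=\{P_*/3<P<2P_*/3\}$. By \eqref{asy}, the particles in $\Sigma_t$ have $0<\rho_0^\ga\le C/t$, so their Jacobian $\rho_0/\rho$ is bounded. Hence
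\[
|\Sigma_t|\le C\big|\{0<\rho_0^\ga\le C/t\}\big|\le Ct^{-1/(\alpha\ga)}.
\]
For large $t$ the set $\{P\ge2P_*/3\}$ carries half of the mass, so its area is at least $R_*^2/C$. Apply the Sobolev inequality $\|f\|_2\le C\|\na f\|_1$ to $f=\min\{(P-P_*/3)_+,P_*/3\}$. It gives $R_*/t\le C|\Sigma_t|^{1/2}\|\na P\|_2$. Therefore
\[
\|\na P\|_2^2\ge C^{-1}t^{-2+(1+1/\alpha)/\ga}\to\infty .
\]
Since $\nu\na\Div u=\na P+\na F$ and $\|\na F\|_2\to0$ by \eqref{fine}, we conclude that $\|\na^2u\|_2\to\infty$.
\end{proof}

\end{document}
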